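\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\proofend}{\hfill $\Box$}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Generic existence and non-existence of interior transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

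\begin{document}
\maketitle

\begin{abstract}
We study the interior transmission eigenvalue problem with no sign condition on the contrast. A generic smooth refractive index which takes the background value somewhere on the boundary has no non-zero transmission eigenvalue, real or complex. For generic anisotropic media, non-zero real eigenvalues exist if and only if the complementing condition of Agmon, Douglis, and Nirenberg holds. In the plane, and for continuous coefficients in every dimension, the failure of this condition generically removes the non-real eigenvalues too. For Lipschitz domains and bounded measurable indices we prove a generic alternative: either the problem is Fredholm and has a discrete spectrum with infinitely many real points, or it has no non-zero real eigenvalue.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a bounded connected open set $\Omega\subset\mR^d$, $d\ge2$, with Lipschitz boundary $\Gamma$ and exterior unit normal $\nu$. A {\it medium} is a quadruple $m=(A_1,\Sigma_1,A_2,\Sigma_2)$ of real symmetric matrix fields $A_j$ and real functions $\Sigma_j$ on $\Omega$, all measurable, bounded, and uniformly positive. The interior transmission eigenvalue (ITE) problem asks for which $\lambda\in\mC$ the system
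\begin{equation}\label{ITE}
\left\{\begin{array}{cl}
\dive(A_j\nabla u_j)-\lambda\Sigma_ju_j=0 & \mbox{ in }\Omega,\quad j=1,2,\\[6pt]
u_1=u_2,\quad A_1\nabla u_1\cdot\nu=A_2\nabla u_2\cdot\nu & \mbox{ on }\Gamma
\end{array}\right.
\end{equation}
has a solution $u=(u_1,u_2)\neq0$. We treat both standard formulations:
\begin{itemize}
\item[(H)] $u\in[H^1(\Omega)]^2$;
\item[(L)] $A_1=A_2=A\in C^\infty(\bar\Omega)$, $u\in[L^2(\Omega)]^2$, and the boundary conditions mean that $u_1-u_2\in H^2_0(\Omega)$.
\end{itemize}
Constants solve \eqref{ITE} for $\lambda=0$. From now on an {\it eigenvalue} is therefore always non-zero, and the {\it spectrum} is the set of eigenvalues. It is {\it discrete} if it has no accumulation point in $\mC$. A real wave number $k$ corresponds to $\lambda=-k^2$.

\medskip
The problem goes back to Kirsch \cite{Kir} and to Colton and Monk \cite{CM}. Every wave number at which some incident wave is not scattered gives an eigenvalue. For non-radial media, the existence of eigenvalues was first proved by P\"aiv\"arinta and Sylvester \cite{PS} and by Cakoni, Gintides, and Haddar \cite{CGH}, for contrasts of one sign. Discreteness needs a sign only near $\Gamma$ \cite{BCH,Syl,NN1}. If $A_1=A_2=I$ and $\Sigma_1\ne\Sigma_2=1$ at every point of $\Gamma$, then for regular data there are infinitely many real eigenvalues (see \cite{LV2} and \cite[Section 2.2]{CV}), the generalized eigenfunctions are complete, and a Weyl law holds \cite{Rob,PV,FN}.

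For $A_1\ne A_2$ the corresponding hypothesis is the complementing condition of Agmon, Douglis, and Nirenberg \cite{ADN}. For $x\in\Gamma$ and $\xi\perp\nu(x)$ put
$$
g_j(x,\xi)=(A_j\nu\cdot\nu)(A_j\xi\cdot\xi)-(A_j\nu\cdot\xi)^2 .
$$
By \cite[Proposition 1]{Ng}, the condition reads
\begin{equation}\label{ADN}
g_1(x,\xi)\neq g_2(x,\xi)\quad\mbox{ for all } x\in\Gamma \mbox{ and all } \xi\perp\nu(x),\ \xi\ne0 .
\end{equation}
H.-M.~Nguyen and Q.-H.~Nguyen \cite[Theorem 4]{NN1}, extending Lakshtanov and Vainberg \cite{LV1}, proved discreteness for coefficients which are continuous near $\Gamma$, satisfy \eqref{ADN}, and have $(A_1\nu\cdot\nu)\Sigma_1\ne(A_2\nu\cdot\nu)\Sigma_2$ on $\Gamma$. They later obtained the Weyl law \cite{NN2}. The paper \cite{NN1} is our starting point.

\medskip
None of these results allows the contrast to change sign along $\Gamma$. Cakoni and Haddar \cite{CH} ask whether real eigenvalues exist under weaker sign assumptions, and the recent survey \cite{CV} lists the description of the spectrum without conditions on the contrast as a long-standing open problem. When the sign does change along $\Gamma$, Bonnet-Ben Dhia and Chesnel \cite{BC} showed that the Fredholm property can be lost, and Lakshtanov and Vainberg \cite{LV2} showed that the eigenvalues of the scattering matrix approach $1$ from both sides. Ambrose, Cakoni, and Moskow \cite{ACM} found special media outside the usual hypotheses which have real eigenvalues. Real wave numbers are known to be excluded by absorption, or by a corner of an inhomogeneity lying strictly inside $\Omega$ (see \cite{BPS,CV}). We know of no earlier example of a non-absorbing medium whose contrast has support $\bar\Omega$ and whose spectrum is empty.

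\medskip
We answer these questions for generic media. The boundary hypotheses turn out to be necessary: without them the eigenvalues disappear. Below, {\it smooth} means $C^\infty$ up to the boundary, and a property is {\it generic} if it holds on a countable intersection of dense open sets.

\medskip
Our first result concerns a transversal change of sign.

\begin{theorem}\label{thm1}
Let $\Gamma$ and $m$ be smooth. Consider one of the two cases
\begin{itemize}
\item[i)] formulation {\rm (L)}, with $q:=(\Sigma_1-\Sigma_2)|_\Gamma$;
\item[ii)] formulation {\rm (H)}, with $q:=\sqrt{g_1/g_2}-1$ independent of $\xi$.
\end{itemize}
Assume that
\begin{equation}\label{transv}
q \mbox{ has a zero on } \Gamma \quad\mbox{ and }\quad |q|+|\nabla_\Gamma q|>0 \mbox{ on }\Gamma .
\end{equation}
Let $(\tau_k)_{k\in\mN}$ be smooth real functions vanishing on $\Gamma$, with $\sum_k\|\tau_k\|_{C^0}<\min\Sigma_1$ and $\sum_k\|\tau_k\|_{C^l}<\infty$ for all $l$. Suppose that their closed span in $C^1(\bar\Omega)$ contains $C_c^\infty(B)$ for some ball $B\subset\subset\Omega$. Let $t_k\in[-1,1]$ be independent random variables whose laws have no atoms. Then, almost surely, the medium $\big(A_1,\Sigma_1+\sum_kt_k\tau_k,A_2,\Sigma_2\big)$ has empty spectrum.
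\end{theorem}

The assumption in $ii)$ is automatic if $d=2$, or if $A_1$ and $A_2$ are proportional on $\Gamma$. For an example of $i)$, take the unit ball, $A=I$, and $\Sigma_2=1$. The entire function
$$
\Sigma_1(x)=1+\frac{x_1}{2}+\frac{e^{-d}}{4}\,(1-|x|^2)\sum_{\alpha}t_\alpha\frac{x^\alpha}{\alpha!},
$$
with $t_\alpha$ independent and uniform in $[-1,1]$, almost surely has no eigenvalue.

Exceptional media do exist. In the same ball, let $v=\cos x_1$ and $w=\eps x_1(1-|x|^2)^2$ with $\eps>0$ small, and put $\Sigma_1=1-(\Delta w+w)/(v+w)$. Then $q=-8\eps x_1/\cos x_1$ satisfies \eqref{transv}, and $(v+w,v)$ solves \eqref{ITE} with $\lambda=-1$.

\medskip
Theorem~\ref{thm1} leads to a complete dichotomy in the classical case $A_1=A_2$.

\begin{theorem}\label{thm2}
Let $\Gamma$, $A$, $\Sigma_2$ be smooth and $r\in\{0,1,\dots,\infty\}$. For a generic positive $\Sigma_1\in C^r(\bar\Omega)$ the following holds in formulation {\rm (L)}.
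\begin{itemize}
\item[i)] If $\Sigma_1-\Sigma_2$ has no zero on $\Gamma$, the spectrum is discrete and contains infinitely many negative numbers.
\item[ii)] If $\Sigma_1-\Sigma_2$ has a zero on $\Gamma$, the spectrum is empty.
\end{itemize}
\end{theorem}

Part $i)$ is the regime of the works cited above; the new part is $ii)$. In particular, the spectrum of a generic index is discrete whatever the sign of its contrast.

\medskip
We next drop all regularity of $(A_1,\Sigma_1,\Sigma_2)$ at the boundary. To have unique continuation, we assume that
\begin{equation}\label{UC}
A_1 \mbox{ is locally Lipschitz in }\Omega\quad\mbox{ and }\quad A_2\mbox{ is Lipschitz on }\bar\Omega .
\end{equation}
We call a medium {\it Fredholm} if the operator of its variational formulation, given in Section~\ref{sect-Fredholm}, is Fredholm. For smooth data this is equivalent to \eqref{ADN} in (H), and to the absence of zeros of $\Sigma_1-\Sigma_2$ on $\Gamma$ in (L); see Lemma~\ref{lem-elliptic}.

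Fix a ball $B\subset\subset\Omega$. Let $C_0^r(B)$ be the closure in $C^r(\bar\Omega)$ of the real functions in $C_c^\infty(B)$. For $\kappa>0$ and $\sigma\in C_0^r(B)$ set
$$
m(\kappa,\sigma)=\left\{\begin{array}{ll}
(\kappa A_1,\ \Sigma_1+\sigma,\ A_2,\ \Sigma_2)&\mbox{ in (H)},\\[4pt]
(A,\ \kappa\Sigma_1+\sigma,\ A,\ \Sigma_2)&\mbox{ in (L)}.
\end{array}\right.
$$
Let $\cO_r$ be the open set of those $(\kappa,\sigma)$ for which this is a medium.

\begin{theorem}\label{thm3}
Let $\Gamma$ be Lipschitz, let $m$ satisfy \eqref{UC}, and let $r\in\{0,1,\dots,\infty\}$. If $r\ge1$, assume that $A_1$ and $\Sigma_1$ are smooth in $B$. In either formulation, for generic $(\kappa,\sigma)\in\cO_r$, one of the following holds.
\begin{itemize}
\item[i)] $m(\kappa,\sigma)$ is Fredholm, and its spectrum is discrete and contains infinitely many negative numbers.
\item[ii)] $m(\kappa,\sigma)$ is not Fredholm, and it has no real eigenvalue.
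\end{itemize}
\end{theorem}

Thus the real spectrum is generically discrete with no hypothesis on the contrast, and a single real eigenvalue generically implies the Fredholm property.

\medskip
Our last result is a converse to those of \cite{NN1,NN2} on the complementing condition.

\begin{theorem}\label{thm4}
Let $\Gamma$, $A_2$, $\Sigma_2$ be smooth and $r\in\{0,1,\dots,\infty\}$. For a generic positive pair $(A_1,\Sigma_1)$ of class $C^r(\bar\Omega)$ the following holds in formulation {\rm (H)}.
\begin{itemize}
\item[i)] If \eqref{ADN} holds, the spectrum is discrete and contains infinitely many negative numbers.
\item[ii)] If \eqref{ADN} fails, there is no real eigenvalue.
\item[iii)] If \eqref{ADN} fails and either $r=0$ or $d=2$, the spectrum is empty.
\end{itemize}
In the class of pairs with $A_1=\alpha A_2$, $\alpha$ a scalar function, the same statements hold, and iii) holds for all $r$ and $d$.
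\end{theorem}

Generic discreteness under \eqref{ADN} was already observed in \cite{LV1}. Our methods do not decide whether non-real eigenvalues are generically absent in Theorem~\ref{thm3}~$ii)$, or in Theorem~\ref{thm4}~$ii)$ when $d\ge3$ and $r\ge1$.

\medskip
The proofs use three different mechanisms. In Theorem~\ref{thm1} the problem reduces to a self-adjoint operator $q+K$ on $\Gamma$, with $K$ of order $-1$. A commutator estimate, in the manner of Mourre \cite{Mou} and of the work on operators of order zero \cite{CS,DZ,Tao}, shows that it is semi-Fredholm between suitable spaces. Its index is negative, so an eigenvalue must meet more conditions than the single unknown $\lambda$ allows. This resembles the instability of embedded eigenvalues \cite{AHS,AHM}.

No such estimate is available for Theorem~\ref{thm3}. We show instead that a real eigenvalue which survives all small perturbations forces an interior a priori estimate (Proposition~\ref{pro-persist}). The spectral theorem in the parameter $\kappa$ turns this estimate into invertibility (Proposition~\ref{pro-gap}). The model is the theorem of Gordon \cite{Gor} and of del Rio, Makarov, and Simon \cite{RMS} on rank one perturbations. Here the perturbations have infinite rank and the pencil is indefinite.

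For continuous coefficients we insert thin oscillating layers along $\Gamma$, which force the Cauchy data of an eigenfunction to be trivial (Proposition~\ref{pro-layer}). The idea of removing all solutions by a perturbation adapted to an obstruction to solvability is due to Nirenberg \cite{Nir}.

\medskip
Section~\ref{sect-Fredholm} treats Fredholm media. Theorems~\ref{thm1} and \ref{thm2} are proved in Section~\ref{sect-transversal}, Theorem~\ref{thm3} in Section~\ref{sect-rough}, and Theorem~\ref{thm4} in Section~\ref{sect-complementing}.

\section{On the Fredholm case}\label{sect-Fredholm}

We write both formulations as a self-adjoint pencil, and then prove the result on which part $i)$ of Theorems~\ref{thm2}, \ref{thm3}, and \ref{thm4} rests. Set $L_j=\dive(A_j\nabla\,\cdot)$ and $\Omega_s=\{x\in\Omega;\ \dist(x,\Gamma)<s\}$. In (H), let
$$
\cH=\{u\in[H^1(\Omega)]^2;\ u_1-u_2\in H_0^1(\Omega)\},\qquad
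a(u,v)=\int_\Omega A_1\nabla u_1\cdot\nabla\bar v_1-A_2\nabla u_2\cdot\nabla\bar v_2 .
$$
In (L) the matrix $A$ is never varied. We write $L=L_1=L_2$ and $\cB=\{h\in L^2(\Omega);\ Lh=0\}$. Then $\cH$ is the space of pairs $u=(h+z_1,h+z_2)$ with $h\in\cB$ and $z_j\in H_0^1(\Omega)$, normed as $\cB\times[H_0^1(\Omega)]^2$. For $v=(h'+z_1',h'+z_2')$ we put
$$
a(u,v)=\int_\Omega A\nabla z_1\cdot\nabla\bar z_1'-A\nabla z_2\cdot\nabla\bar z_2' .
$$
In both cases $\cH$ embeds continuously in $[L^2(\Omega)\cap H^1_{loc}(\Omega)]^2$. Define $Q(\lambda)=Q_m(\lambda):\cH\to\cH$ by
$$
\langle Q(\lambda)u,v\rangle_\cH=a(u,v)+\lambda\,b(u,v),\qquad b(u,v)=\int_\Omega\Sigma_1u_1\bar v_1-\Sigma_2u_2\bar v_2 .
$$
This operator is self-adjoint for real $\lambda$, and it depends continuously on the coefficients in the $L^\infty$ norm. For $\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{test}
\langle Q(\lambda)u,(\phi,0)\rangle_\cH=\int_\Omega A_1\nabla u_1\cdot\nabla\bar\phi+\lambda\Sigma_1u_1\bar\phi .
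\end{equation}

We use unique continuation in the following form \cite[Section 17.2]{Hor}. If $M$ is real, elliptic, and locally Lipschitz in a connected open set, and $c$ is bounded, then a solution of $\dive(M\nabla w)=cw$ which vanishes on a ball vanishes identically.

\begin{lemma}\label{lem-basic}
Let $\lambda\ne0$.
\begin{itemize}
\item[a)] $\ker Q(\lambda)$ is the set of solutions of \eqref{ITE}.
\item[b)] Whether $Q(\lambda)$ is Fredholm does not depend on $\lambda$, and is not affected by adding a bounded compactly supported function to $\Sigma_1$. The index is then zero. If moreover $Q(1)$ is invertible, the spectrum is discrete.
\item[c)] Under \eqref{UC}, an element of $\ker Q(\lambda)$ with $u_1=0$ on a ball is zero. Here $\Sigma_1$ may be complex.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} a) In (H) this is the definition of a weak solution. In (L), every solution lies in $\cH$: solve $Lz_2=\lambda\Sigma_2u_2$ in $H_0^1(\Omega)$ and put $h=u_2-z_2$, $z_1=z_2+u_1-u_2$. The equation $Q(\lambda)u=0$ says that $Lz_j=\lambda\Sigma_ju_j$ and $L(z_1-z_2)\perp\cB$. By ellipticity $L(H_0^2(\Omega))$ is closed in $L^2(\Omega)$, so it equals $\cB^\perp$. Since $L$ is injective on $H_0^1(\Omega)$, the last condition is equivalent to $z_1-z_2\in H_0^2(\Omega)$.

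b) In (H) the form $b$ is compact. In (L), $Q(\lambda)$ is block diagonal up to a compact operator. Two blocks are invertible, and the third is $\lambda$ times the compression to $\cB$ of multiplication by $\Sigma_1-\Sigma_2$. The embedding of $\cH$ in $[L^2_{loc}(\Omega)]^2$ is compact. This gives the first assertion, and the index is zero by self-adjointness. Discreteness follows from the analytic Fredholm theorem. In (L) one first divides the $\cB$-component of $Q(\lambda)$ by $\lambda$, which gives a Fredholm family on all of $\mC$.

c) Unique continuation gives $u_1=0$. Then $u_2$, extended by zero, solves its equation in a neighborhood of $\bar\Omega$. Hence $u_2=0$. \proofend

\medskip
Call $(\lambda,u)$ an {\it $N$-bounded eigenpair} if
$$
Q(\lambda)u=0,\qquad 1/N\le|\lambda|\le N,\qquad\|u\|_\cH\le N,\qquad\|u\|_{L^2(\Omega\setminus\Omega_{1/N})}\ge1 .
$$
Let $F_N$ be the set of media having such a pair, and $F_N^\mR$ the set of those having one with $\lambda$ real. A medium has an eigenvalue if and only if it lies in some $F_N$, and a real one if and only if it lies in some $F_N^\mR$.

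\begin{lemma}\label{lem-closed}
Let the coefficients of $m_n$ be uniformly bounded and converge a.e.\ to those of a medium $m$. If $Q_{m_n}(\lambda_n)u^n=0$, $\lambda_n\to\lambda$, and $u^n\rightharpoonup u$ in $\cH$, then $Q_m(\lambda)u=0$. The sets $F_N$ and $F_N^\mR$ are closed under such limits.
\end{lemma}

\noindent{\bf Proof.} Test the equation with a fixed $v$ and put the coefficients on the side of $v$. That side converges strongly in $L^2$ by dominated convergence. The normalization passes to the limit because $u^n\to u$ in $L^2_{loc}(\Omega)$. \proofend

\medskip
Let $G_N$ be the interior, for the $L^\infty$ norm, of the set of media whose spectrum is discrete and meets $(-\infty,-N)$.

\begin{proposition}\label{pro-Fredholm}
Let $m$ be Fredholm and satisfy \eqref{UC}. Let $0\le\tau\in C_c^\infty(\Omega)$, $\tau\ne0$, and $N\ge1$. There are arbitrarily small real $t$ such that $(A_1,\Sigma_1+t\tau,A_2,\Sigma_2)\in G_N$.
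\end{proposition}

\noindent{\bf Proof.} The operator of this medium is $Q(t,\lambda)=Q(0,\lambda)+t\lambda V^*V$, where $Vu=\tau^{1/2}u_1$. If $Q(i,1)u=0$, the imaginary part of $\langle Q(i,1)u,u\rangle$ gives $Vu=0$, so $u=0$. Hence $Q(t,1)$ is invertible outside a discrete set of $t$. After an arbitrarily small shift of $t$, we may assume that it is invertible for $|t|\le2\delta$, where $\delta>0$ is as small as we wish.

We claim that $Q(t_0,\lambda_0)$ has a kernel for some $|t_0|\le\delta$ and $\lambda_0<-N$. Otherwise, for large $k$, the operator $1-tk^2VQ(0,-k^2)^{-1}V^*$ is invertible for all $t\in[-\delta,\delta]$. By self-adjointness,
$$
\|VQ(0,-k^2)^{-1}V^*\|\le\frac{1}{\delta k^2}.
$$
For $\phi\in C_c^\infty(\{\tau>0\})$, \eqref{test} gives $Q(0,-k^2)(\phi,0)=-V^*\big(\tau^{-1/2}(L_1+k^2\Sigma_1)\phi\big)$. Therefore
$$
\delta k^2\|\tau^{1/2}\phi\|_{L^2}\le\|\tau^{-1/2}(L_1+k^2\Sigma_1)\phi\|_{L^2}.
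$$
Take $\phi(x)=\psi(k(x-x_0))$, where $x_0$ is a Lebesgue point of $\Sigma_1$ with $\tau(x_0)>0$. Letting $k\to\infty$, we get
$$
\delta\tau(x_0)\|\psi\|_{L^2}\le\|\dive(A_1(x_0)\nabla\psi)+\Sigma_1(x_0)\psi\|_{L^2}\quad\mbox{ for all }\psi\in C_c^\infty(\mR^d).
$$
This is impossible, since the symbol on the right has real zeros. The claim follows.

Choose $\beta>0$ so that $0$ is the only point of the spectrum of the operator $Q(t_0,\lambda_0)$ in $[-\beta,\beta]$. For self-adjoint operators near $Q(t_0,\lambda_0)$, let $n(\cdot)$ count the eigenvalues in $(-\beta,0)$. This number is constant along paths of invertible operators. The derivative $\partial_tQ=\lambda_0V^*V$ is negative definite on $\ker Q(t_0,\lambda_0)$ by Lemma~\ref{lem-basic}~c). Hence, for small $\eps>0$, the two operators $Q(t_0\pm\eps,\lambda_0)$ are invertible and have different counts.

The medium at $t_0$ has discrete spectrum, so $Q(t_0,\lambda_1)$ is invertible for some $\lambda_1<-N$ close to $\lambda_0$. For small $\eps$, one of the values $t=t_0\pm\eps$ therefore has the property that $Q(t,\lambda_0)$, $Q(t,\lambda_1)$, $Q(t,1)$ are invertible and
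$$
n(Q(t,\lambda_0))\ne n(Q(t,\lambda_1)).
$$
This property is open in $L^\infty$. It implies that the spectrum is discrete and has a point between $\lambda_0$ and $\lambda_1$. \proofend

\section{On the case of a transversal change of sign on $\Gamma$ - Proof of Theorems~\ref{thm1} and \ref{thm2}}\label{sect-transversal}

In this section $\Gamma$ and the coefficients are smooth. We reduce the problem to the boundary, show that it has negative index, and then vary the coefficients.

Let $P_j$ be the Poisson operator of the Dirichlet problem for $L_j$, and let $\Lambda_j=A_j\nabla P_j(\cdot)\cdot\nu$. We use the following standard facts (see \cite{BdM} and \cite[Chapters 10 and 11]{Gru}).
\begin{itemize}
\item $P_j$ is injective on $\mathcal D'(\Gamma)$. For $s=0,1$ it is an isomorphism from $H^{s-1/2}(\Gamma)$ onto $\{w\in H^s(\Omega);\ L_jw=0\}$.
\item $P_j^*g=A_j\nabla z\cdot\nu$, where $z\in H_0^1(\Omega)$ and $L_jz=g$. Thus $P_j^*:H^s(\Omega)\to H^{s+1/2}(\Gamma)$ is bounded for $s\ge0$.
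\item $\Lambda_j\ge0$ is a self-adjoint classical pseudodifferential operator of order $1$ with principal symbol $\sqrt{g_j}$.
\item For smooth $\phi$, $P_j^*\phi P_j$ is a classical pseudodifferential operator of order $-1$ with principal symbol $\phi|_\Gamma\,(A_j\nu\cdot\nu)/(2\sqrt{g_j})$.
\end{itemize}
Put
\begin{align*}
R&=(1+\Lambda_2)^{-1/2},&\Theta&=R(\Lambda_1-\Lambda_2)R&&\mbox{ in (H)},\\
R&=(P_1^*P_1)^{-1/2},&\Theta&=RP_1^*(\Sigma_1-\Sigma_2)P_1R&&\mbox{ in (L)}.
\end{align*}
The second line is the usual reduction of harmonic Toeplitz operators; see e.g.\ \cite{BR}. By \cite{See}, $R$ is a real, symmetric, invertible, elliptic operator, of order $-1/2$ in (H) and $1/2$ in (L). So $\Theta$ is self-adjoint of order $0$. Its principal symbol is $\sqrt{g_1/g_2}-1$ in (H) and $(\Sigma_1-\Sigma_2)|_\Gamma$ in (L).

The formula $u_j=P_jRf+z_j$ identifies $\cH$ with $L^2(\Gamma)\times[H_0^1(\Omega)]^2$. As an element of the dual space $L^2(\Gamma)\times[H^{-1}(\Omega)]^2$, $Q(\lambda)u$ becomes
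\begin{equation}\label{def-T}
T(\lambda)u=\Big(T_0(\lambda)u,\ \ -L_1z_1+\lambda\Sigma_1u_1,\ \ L_2z_2-\lambda\Sigma_2u_2\Big),
\end{equation}
where
\begin{equation}\label{def-T0}
T_0(\lambda)u=\left\{\begin{array}{ll}
\Theta f+\lambda R(P_1^*\Sigma_1u_1-P_2^*\Sigma_2u_2)&\mbox{ in (H)},\\[4pt]
\lambda\Theta f+\lambda RP_1^*(\Sigma_1z_1-\Sigma_2z_2)&\mbox{ in (L)}.
\end{array}\right.
\end{equation}
The second term in \eqref{def-T0} is bounded from $\cH$ to $H^2(\Gamma)$ in (H), and to $H^1(\Gamma)$ in (L).

\begin{lemma}\label{lem-elliptic}
A smooth medium is Fredholm in {\rm (H)} if and only if \eqref{ADN} holds. It is Fredholm in {\rm (L)} if and only if $\Sigma_1-\Sigma_2$ has no zero on $\Gamma$.
\end{lemma}

\noindent{\bf Proof.} By \eqref{def-T} and \eqref{def-T0}, $Q(1)$ is equivalent to $\operatorname{diag}(\Theta,-L_1,L_2)$ plus a compact operator. A classical operator of order $0$ is Fredholm on $L^2(\Gamma)$ exactly when it is elliptic. \proofend

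\medskip
We now make the assumptions of Theorem~\ref{thm1}. Then $\Theta=q+K$, where $K$ is self-adjoint of order $-1$. Let
$$
X=\{f\in L^2(\Gamma);\ qf\in H^1(\Gamma)\},\qquad\|f\|_X^2=\|f\|_{L^2}^2+\|qf\|_{H^1}^2 .
$$
We call a bounded operator {\it semi-Fredholm} if it has finite-dimensional kernel and closed range. Such operators form an open set. The index, possibly $-\infty$, is locally constant on this set and invariant under compact perturbations \cite[Chapter IV, \S5]{Kato}.

\begin{lemma}\label{lem-index}
The operator $\Theta:X\to H^1(\Gamma)$ is semi-Fredholm, with index at most $-1$.
\end{lemma}

\noindent{\bf Proof.} We first check that smooth functions are dense in $X$. Let $\chi\in C^\infty(\mR)$ vanish near $0$ and equal $1$ outside $[-1,1]$. For $f\in X$, the function $f_\eps=\chi(q/\eps)f$ lies in $H^1(\Gamma)$, and
$$
\nabla_\Gamma(qf_\eps)=\chi(q/\eps)\nabla_\Gamma(qf)+(q/\eps)\chi'(q/\eps)f\,\nabla_\Gamma q .
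$$
Since $\{q=0\}$ has measure zero, $f_\eps\to f$ in $X$. Finally, smooth functions are dense in $H^1(\Gamma)$.

The operator $Y=\nabla_\Gamma q\cdot\nabla_\Gamma+\frac12\Delta_\Gamma q$ is skew-symmetric and $[Y,q]=|\nabla_\Gamma q|^2$. For smooth $f$,
$$
\int_\Gamma\big(|\nabla_\Gamma q|^2+q^2\big)|f|^2=2\Re\langle Y\Theta f,f\rangle-\langle[Y,K]f,f\rangle+\langle\Theta f-Kf,qf\rangle .
$$
Both $K$ and $[Y,K]$ have order $-1$. By \eqref{transv}, we obtain $\|f\|_{L^2}\le C(\|\Theta f\|_{H^1}+\|f\|_{H^{-1}})$. As $qf=\Theta f-Kf$, this gives
$$
\|f\|_X\le C\big(\|\Theta f\|_{H^1}+\|f\|_{H^{-1}}\big)\quad\mbox{ for all } f\in X .
$$
The embedding $X\subset H^{-1}(\Gamma)$ is compact, so $\Theta$ is semi-Fredholm.

The same argument applies to $q+sK$ for $0\le s\le1$, which is a continuous path of operators from $X$ to $H^1(\Gamma)$. Hence $\Theta$ has the same index as multiplication by $q$. That operator is injective. It is not onto, since $1/q\notin L^2(\Gamma)$. \proofend

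\medskip
Set $\cX=X\times[H_0^1(\Omega)]^2\subset\cH$ and $\cY=H^1(\Gamma)\times[H^{-1}(\Omega)]^2$. A source in the first equation is represented by the bounded map
$$
S:H^1(\Omega)\to\cY,\qquad Sg=(RP_1^*g,\ g,\ 0).
$$

\begin{lemma}\label{lem-T}
For $\lambda\ne0$, the operator $T(\lambda):\cX\to\cY$ is semi-Fredholm with index at most $-1$, and its kernel is $\ker Q(\lambda)$. For every ball $D\subset\Omega$, the space $\Ran T(\lambda)+S(C_c^\infty(D))$ is dense in $\cY$.
\end{lemma}

\noindent{\bf Proof.} Up to a compact operator from $\cX$ to $\cY$, $T(\lambda)$ is upper triangular. Its diagonal consists of a non-zero multiple of $\Theta$ and of the isomorphisms $-L_1$, $L_2$. So the first assertion follows from Lemma~\ref{lem-index}. If $u\in\ker Q(\lambda)$, then \eqref{def-T0} gives $\Theta f\in H^1(\Gamma)$. Hence $qf\in H^1(\Gamma)$ and $u\in\cX$.

Let $(e,y_1,y_2)\in H^{-1}(\Gamma)\times[H_0^1(\Omega)]^2$ annihilate $\Ran T(\lambda)$ and $S(C_c^\infty(D))$ in the bilinear pairing. Put $w=P_1Re+y_1$. For $g\in C_c^\infty(\Omega)$ the pairing with $Sg$ is $\int_\Omega wg$, so $w=0$ in $D$. For $\phi\in C_c^\infty(\Omega)$ we have $P_1^*L_1\phi=0$, and so
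$$
T(\lambda)(\phi,0)=S(\lambda\Sigma_1\phi-L_1\phi).
$$
Thus $L_1w=\lambda\Sigma_1w$, and $w=0$ in $\Omega$ by unique continuation. Since $L_1P_1Re=0$, we get $L_1y_1=0$. Hence $y_1=0$, and then $e=0$.

Testing with $u=(\phi,\phi)$, $\phi\in C^\infty(\bar\Omega)$, we find $\int_\Omega y_2(L_2\phi-\lambda\Sigma_2\phi)=0$. So $y_2$, extended by zero, solves the second equation near $\bar\Omega$. Therefore $y_2=0$. \proofend

\medskip
The last ingredient concerns holomorphic families.

\begin{lemma}\label{lem-analytic}
Let $T(s,\lambda)$ be a holomorphic family of semi-Fredholm operators between Hilbert spaces, defined on an open subset of $\mC^2$. There is a countable set $\mathcal N\subset\mC$ such that, whenever $s\notin\mathcal N$ and $T(s,\lambda)u=0$,
$$
\partial_sT(s,\lambda)u\in\Ran T(s,\lambda)+\mC\,\partial_\lambda T(s,\lambda)u .
$$
\end{lemma}

\noindent{\bf Proof.} For $l\ge1$ let $Z_l$ be the set of points $p=(s,\lambda)$ where $\dim\ker T(p)=l$. Let $p_0\in Z_l$, and let $\Pi$ be the orthogonal projection onto $\Ran T(p_0)$. For $p$ near $p_0$, the operator $\Pi T(p)$ is an isomorphism from $(\ker T(p_0))^\perp$ onto $\Ran T(p_0)$. So $\ker\Pi T(p)$ is the image of $\ker T(p_0)$ under a holomorphic family $\Xi(p)$ of injective maps, with $\Xi(p_0)=I$. Near $p_0$ we then have
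$$
Z_l=\{p;\ T(p)\Xi(p)=0\}.
$$
Thus $Z_l$ is a locally analytic subset of $\mC^2$. It is therefore the union of an open set, a complex submanifold of dimension one, and a countable set \cite[Chapter 1]{Chi}.

Let $\mathcal N$ consist, for all $l$, of the $s$-coordinates of the points of that countable set and of the critical values of the function $s$ on that submanifold. Then $\mathcal N$ is countable. If $p_0=(s_0,\lambda_0)\in Z_l$ and $s_0\notin\mathcal N$, then $Z_l$ contains a holomorphic graph $p(s)=(s,\lambda(s))$ through $p_0$. It remains to differentiate $T(p(s))\Xi(p(s))u=0$ at $s_0$. \proofend

\medskip
\noindent{\bf Proof of Theorem~\ref{thm1}.} For $t=(t_k)\in[-1,1]^\mN$ let $T(t,\lambda)$ be the operator of the perturbed medium. This medium is smooth and has the same function $q$. So Lemma~\ref{lem-T} applies to it, with the same spaces $\cX$ and $\cY$. We have
$$
T(t,\lambda)u=T(0,\lambda)u+\lambda\sum_kt_kS(\tau_ku_1).
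$$
If $\tau\in C^1(\bar\Omega)$ vanishes on $\Gamma$, then
\begin{equation}\label{mult}
\|\tau u_1\|_{H^1(\Omega)}\le C\|\tau\|_{C^1}\|u\|_\cH .
\end{equation}
In (L) this follows from Caccioppoli's inequality $\|\dist(\cdot,\Gamma)\nabla h\|_{L^2}\le C\|h\|_{L^2}$ for $h\in\cB$. Hence $T(t,\lambda)$ is norm continuous in $(t,\lambda)$.

Let $E_k$ be the set of $t$ for which there are $\lambda\ne0$ and $u\in\ker T(t,\lambda)$ with
$$
S(\tau_ku_1)\notin\mathcal W:=\Ran T(t,\lambda)+\mC\,\partial_\lambda T(t,\lambda)u .
$$
The space $\mathcal W$ is closed, and $\dist(S(\tau_ku_1),\mathcal W)$ is an infimum of continuous functions of $(t,\lambda,u)$. Thus $E_k$ is the projection of a Borel subset of a Polish space, and so it is universally measurable \cite[Theorem 21.10]{Kec}.

Freeze all coordinates of $t$ except $s=t_k$. The resulting family is polynomial in $(s,\lambda)$, and it is semi-Fredholm on an open set containing $[-1,1]\times(\mC\setminus\{0\})$. By Lemma~\ref{lem-analytic}, only countably many $s$ give a point of $E_k$. By Fubini's theorem, $E_k$ has probability zero.

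It remains to show that every $t$ with non-empty spectrum lies in some $E_k$. Let $\lambda\ne0$ and $0\ne u\in\ker T(t,\lambda)$. Since the index is at most $-1$, the range has codimension at least $2$. Hence $\mathcal W\ne\cY$. By Lemma~\ref{lem-basic}~c), the function $u_1$, which is smooth inside $\Omega$, has no zero in some ball $D\subset B$.

Suppose that $S(\tau_ku_1)\in\mathcal W$ for all $k$. By \eqref{mult} and the assumption on the span, $S(\tau u_1)\in\mathcal W$ for all $\tau\in C_c^\infty(B)$. So $S(C_c^\infty(D))\subset\mathcal W$. Lemma~\ref{lem-T} then gives $\mathcal W=\cY$, a contradiction. \proofend

\medskip
\noindent{\bf Proof of Theorem~\ref{thm2}.} Let $\cG$ be the open set of positive $\Sigma_1\in C^r(\bar\Omega)$ such that $\Sigma_1-\Sigma_2$ has no zero on $\Gamma$. Its boundary is nowhere dense. Smooth functions are dense in $\cG$, so $G_N\cap\cG$ is open and dense in $\cG$ by Lemma~\ref{lem-elliptic} and Proposition~\ref{pro-Fredholm}. This gives $i)$.

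Let $\Sigma_1\notin\overline{\cG}$ be smooth. By Sard's theorem, \eqref{transv} holds after adding a suitable arbitrarily small constant. Apply Theorem~\ref{thm1} with all $\tau_k$ multiplied by a small number. It shows that media with empty spectrum are dense outside $\overline{\cG}$. The closed sets $F_N$ are therefore nowhere dense there, which gives $ii)$. \proofend

\section{On the case of rough coefficients - Proof of Theorem~\ref{thm3}}\label{sect-rough}

We work under the assumptions of Theorem~\ref{thm3} and write $Q(\kappa,\sigma,\lambda)$ for the operator of $m(\kappa,\sigma)$. It is affine and monotone in $\kappa$ for real $\lambda$:
\begin{equation}\label{kappa}
Q(\kappa,\sigma,\lambda)=Q(0,\sigma,\lambda)+\kappa\gamma J^*J .
\end{equation}
Here $Ju=A_1^{1/2}\nabla u_1$ and $\gamma=1$ in (H), while $Ju=\Sigma_1^{1/2}u_1$ and $\gamma=\lambda$ in (L). The operator $J$ takes values in $\mathcal K=[L^2(\Omega)]^d$ or $\mathcal K=L^2(\Omega)$, respectively.

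We first derive an a priori estimate from the persistence of real eigenvalues.

\begin{proposition}\label{pro-persist}
Let $r<\infty$. Assume that $m(\kappa,\sigma)$ has a real eigenvalue for all $(\kappa,\sigma)$ in a non-empty open set $\cU\subset\cO_r$. Then there are a real $\lambda_*\ne0$, a ball $D\subset B$, a function $\sigma_*$, and an open interval $I\subset\subset(0,\infty)$ with $I\times\{\sigma_*\}\subset\cU$, such that
\begin{equation}\label{apriori}
\Big|\int_Dgv_1\Big|\le C_g\|Q(\kappa,\sigma_*,\lambda_*)v\|_\cH\quad\mbox{ for all } g\in C_c^\infty(D),\ v\in\cH,\ \kappa\in I .
\end{equation}
\end{proposition}

\noindent{\bf Proof.} {\it Step 1: uniform eigenfunctions.} We may assume that $\cU$ is bounded and that $\kappa$ is bounded away from $0$ on it. A real eigenvalue has a real eigenfunction. Its first component is continuous in $B$, and it is not identically zero there by Lemma~\ref{lem-basic}~c). So for each point of $\cU$ there are an integer $M$, a ball $D\subset\subset B$ with rational center and radius, and real $\lambda$, $u$ such that
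\begin{equation}\label{adm1}
Q(\kappa,\sigma,\lambda)u=0,\qquad1/M\le|\lambda|\le M,\qquad\|u\|_\cH\le M,\qquad u_1\ge1\mbox{ in }D .
\end{equation}
For fixed $M$ and $D$, the set of $(\kappa,\sigma)$ admitting such a pair is closed by Lemma~\ref{lem-closed}. By Baire's theorem we may shrink $\cU$ so that the same $M$ and $D$ serve for all its points.

Fix $0\le\tau\in C_c^\infty(D)$ with $\int\tau=1$. Let $\eps>0$ be a small number, to be chosen in Step 3 in terms of the data fixed so far. By interior regularity, the functions $u_1$ in \eqref{adm1} are bounded in $W^{r+2,p}(D)$ for every $p<\infty$. So they form a relatively compact subset of $C^r(\bar D)$. Cover this set by finitely many small closed balls and apply Baire's theorem again. After shrinking $\cU$, we may require in addition that
\begin{equation}\label{adm2}
\|u_1/\omega-1\|_{C^r(\bar D)}\le\eps
\end{equation}
for one fixed $\omega\in C^r(\bar D)$ with $\omega\ge1$.

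We call $(\kappa,\sigma,\lambda,u)$ {\it admissible} if $\lambda$ and $u$ are real and \eqref{adm1}, \eqref{adm2} hold. Admissibility is preserved under the limits of Lemma~\ref{lem-closed}.

\medskip
{\it Step 2: fixing the eigenvalue.} Choose $t_0>0$ and a non-empty open set $\cU'$ such that $(\kappa,\sigma+t\tau)\in\cU$ for $(\kappa,\sigma)\in\cU'$ and $|t|\le t_0$. Fix $(\kappa,\sigma)\in\cU'$ and let
$$
Z=\{(t,\lambda,u);\ |t|\le t_0,\ (\kappa,\sigma+t\tau,\lambda,u)\mbox{ is admissible}\}.
$$
With the weak topology in $u$, this is a compact metrizable space, and $t$ maps it onto $[-t_0,t_0]$. We claim that $\lambda$ takes a rational value on $Z$.

Take two points of $Z$. Test the equation of each with the other, divide by the eigenvalue, and subtract. This gives
\begin{equation}\label{identity}
\Big(\frac1{\lambda'}-\frac1\lambda\Big)a(u,u')=(t-t')\int_D\tau u_1u_1',\qquad\mbox{ where }\ 1\le\int_D\tau u_1u_1'\le C .
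\end{equation}
In particular $t=\theta(1/\lambda)$ on $Z$, for a function $\theta$ defined on a subset of $[-M,M]$.

The function $a(u,u')$ is continuous on $Z\times Z$. In (H) this holds because it equals $-\lambda b(u,u')$ and $H^1\subset L^2$ is compact. In (L) it holds because $Lz_j$ is weakly continuous on $Z$ with values in $L^2$, so that $z_j$ is norm continuous with values in $H^1_0$.

Let $Z_0\subset Z$ be the compact set where $a(u,u)=0$. Given $\delta>0$, cover $Z_0$ by finitely many compact sets $Y_i$ with $|a|\le\delta$ on $Y_i\times Y_i$. By \eqref{identity}, $\theta$ is $\delta$-Lipschitz on the image of each $Y_i$ under $1/\lambda$. Making these images disjoint, we see that $t(Z_0)$ has measure at most $2M\delta$. So $t(Z_0)$ is a compact null set, and hence is nowhere dense.

The set $Z\setminus Z_0$ is a countable union of compact sets $Z_i$, $i\ge1$, with $a\ne0$ on $Z_i\times Z_i$. By Baire's theorem, some $t(Z_i)$ contains an interval. On this $Z_i$, \eqref{identity} shows that $|t-t'|$ and $|1/\lambda-1/\lambda'|$ are comparable. So $\lambda$ is a continuous injective function of $t$ on that interval. The claim follows.

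We apply Baire's theorem once more, over the rationals. It gives a number $\lambda_*$ and a non-empty open set $\cU''\subset\cU'$ with the following property: for every $(\kappa,\sigma)\in\cU''$ there are $|t|\le t_0$ and $u$ such that $(\kappa,\sigma+t\tau,\lambda_*,u)$ is admissible.

\medskip
{\it Step 3: the estimate.} Fix $(\kappa_0,\sigma_0)\in\cU''$, with corresponding $t^0$ and $u^0$. Let $\eta>0$ be small. For $|\kappa-\kappa_0|\le\eta$ and $\rho\in C_0^r(D)$ with $\|\rho\|_{C^r}\le\eta$, let $t$ and $u$ correspond to $(\kappa,\sigma_0+\rho)$. Testing the equations of $u$ and $u^0$ with each other gives
$$
(\kappa-\kappa_0)\gamma\langle Ju,Ju^0\rangle+\lambda_*\int_D\big(\rho+(t-t^0)\tau\big)u_1u_1^0=0 .
$$
Hence $|t-t^0|\le C_1(|\kappa-\kappa_0|+\|\rho\|_{C^r})$, where $C_1\ge1$ is independent of $\eps$ and $\eta$. Set
$$
\sigma_*=\sigma_0+(t^0-\eta)\tau,\qquad I=\Big\{|\kappa-\kappa_0|<\frac{\eta}{2C_1}\Big\},\qquad s=t-t^0+\eta .
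$$
For small $\eta$ we have $I\times\{\sigma_*\}\subset\cU$. For $\kappa\in I$ we have $|s|\le(C_1+2)\eta$, and $s\ge\eta/2$ if $\rho=0$.

Let $\kappa\in I$ and $v\in\cH$, and put $\delta=\|Q(\kappa,\sigma_*,\lambda_*)v\|_\cH$. Define a bounded functional on $C_0^r(D)$ by $\ell(\phi)=\int_D\phi\,\omega v_1$. Since $Q(\kappa,\sigma_*+\rho+s\tau,\lambda_*)u=0$,
$$
\langle Q(\kappa,\sigma_*,\lambda_*)v,u\rangle_\cH=-\lambda_*\,\ell\big((\rho+s\tau)u_1/\omega\big).
$$
By \eqref{adm1} and \eqref{adm2},
$$
|\ell(\rho)+s\ell(\tau)|\le\beta:=M^2\delta+C_2\eps\eta\|\ell\|,
$$
where $C_2$ is independent of $\eps$ and $\eta$. The choice $\rho=0$ gives $|\ell(\tau)|\le2\beta/\eta$. Taking the supremum over $\rho$ then gives $\eta\|\ell\|\le(2C_1+5)\beta$.

Choose $\eps$ so that $(2C_1+5)C_2\eps\le1/2$. Then $\|\ell\|\le C\delta/\eta$. Applying $\ell$ to $g/\omega$ for real $g$, we obtain \eqref{apriori}. \proofend

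\medskip
Estimate \eqref{apriori} controls $v$ only weakly and only in a ball. Because it holds on an interval of $\kappa$, it nevertheless implies invertibility.

\begin{proposition}\label{pro-gap}
In the situation of Proposition~\ref{pro-persist}, $Q(\kappa,\sigma_*,\lambda_*)$ is invertible for all $\kappa\in I$.
\end{proposition}

\noindent{\bf Proof.} Write $Q_\kappa=Q(\kappa,\sigma_*,\lambda_*)$.

{\it Step 1: reduction to a self-adjoint operator.} For large real $\kappa$ the operator $Q_\kappa$ is Fredholm. In (L) this holds because $\kappa\Sigma_1-\Sigma_2\ge1$. In (H) we use, as in \cite{BCH}, the isomorphism $u\mapsto\tilde u=(u_1,2u_1-u_2)$ of $\cH$. For large $\kappa$ it satisfies $\Re\,a(u,\tilde u)\ge c\|\nabla u\|_{L^2}^2$.

If $\kappa$ is not real and $Q_\kappa u=0$, then $Ju=0$ by \eqref{kappa}. This gives $u_1=0$; in (H), $u_1$ is constant and its equation forces the constant to vanish. Then $u=0$, as in Lemma~\ref{lem-basic}~c). By the analytic Fredholm theorem, $Q_{\kappa_*}$ is invertible for some real $\kappa_*>\sup I$. Set
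$$
\Psi=Q_{\kappa_*}^{-1}J^*:\mathcal K\to\cH,\qquad W=\gamma J\Psi,\qquad\mu(\kappa)=\frac1{\kappa_*-\kappa}.
$$
The operator $W$ is bounded and self-adjoint on $\mathcal K$. By \eqref{kappa}, $Q_\kappa$ is invertible if $W-\mu(\kappa)$ is, and
\begin{equation}\label{BS}
Q_\kappa\Psi k=\mu(\kappa)^{-1}J^*(\mu(\kappa)-W)k .
\end{equation}
For $\Delta\subset I$, let $E(\Delta)$ be the spectral projection of $W$ on $\mu(\Delta)$. It suffices to show that $E(I)=0$.

\medskip
{\it Step 2: vanishing in $D$.} Let $\Phi k$ be the first component of $\Psi k$. For $g\in C_c^\infty(D)$ write $\int_Dg\,\Phi k=\langle k,k_g\rangle$. Given an interval $\Delta\subset I$, apply \eqref{apriori} and \eqref{BS} with $\kappa\in\Delta$ and $k=E(\Delta)k_g$. We get $\|E(\Delta)k_g\|\le C_g'|\Delta|$. Summing the squares over finer and finer partitions of $I$ gives $E(I)k_g=0$. Therefore
\begin{equation}\label{vanish}
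\Phi k=0\mbox{ in }D\quad\mbox{ for all }k\in\Ran E(I).
\end{equation}

\medskip
{\it Step 3: unique continuation.} We use an expansion in generalized eigenfunctions, in the manner of \cite{Ber}. Suppose that $E(I)\ne0$. Then $\Ran E(I)$ contains a non-zero invariant subspace which can be identified with $L^2(I,\varrho)$, for a finite measure $\varrho$, so that $W$ is multiplication by $\mu(\kappa)$. For $k$ in this subspace,
$$
Q_{\kappa_*}\Psi k=J^*k=\gamma J^*J\Psi\big((\kappa_*-\kappa)k\big),\quad\mbox{ that is, }\quad Q_0\Psi k+\gamma J^*J\Psi(\kappa k)=0 .
$$
By \eqref{test}, it follows that, in $\Omega$,
\begin{equation}\label{eq-Phi}
\begin{array}{ll}
L_1\Phi(\kappa k)=\lambda_*(\Sigma_1+\sigma_*)\Phi k&\mbox{ in (H)},\\[4pt]
L\Phi k=\lambda_*\Sigma_1\Phi(\kappa k)+\lambda_*\sigma_*\Phi k&\mbox{ in (L)}.
\end{array}
\end{equation}
For smooth open sets $\Omega'\subset\subset\Omega''\subset\subset\Omega$, Caccioppoli's inequality gives
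$$
\|\Phi k\|_{H^1(\Omega')}\le C\sum_{i=-1}^{1}\|\Phi(\kappa^ik)\|_{L^2(\Omega'')} .
$$
Hence if $\Phi:L^2(I,\varrho)\to L^2(\Omega'')$ is in the Schatten class $\mathfrak S_p$, so is $\Phi:L^2(I,\varrho)\to H^1(\Omega')$. Composition with the embedding $H^1(\Omega')\subset L^2(\Omega')$, which is in $\mathfrak S_{d+1}$, increases $1/p$ by $1/(d+1)$. After finitely many steps we find that $\Phi$ is Hilbert--Schmidt into $H^1(\Omega')$, for every $\Omega'\subset\subset\Omega$. Consequently
$$
\Phi k=\int_Ik(\kappa)\,w_\kappa\,d\varrho(\kappa),\quad\mbox{ with } w\in L^2\big(I,\varrho;H^1(\Omega')\big)\mbox{ for every }\Omega' .
$$
Test \eqref{eq-Phi} and \eqref{vanish} with countable dense families of test functions. For $\varrho$-almost every $\kappa$, the function $w_\kappa$ solves the first equation of $m(\kappa,\sigma_*)$ at $\lambda_*$ and vanishes in $D$. So $w_\kappa=0$ by unique continuation. Then $\Phi=0$ on our subspace, and hence $W=0$ on it. This contradicts $\mu>0$ on $I$. \proofend

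\medskip
\noindent{\bf Proof of Theorem~\ref{thm3}.} Let $\mathcal F\subset\cO_r$ be the open set of parameters giving Fredholm media. By Lemma~\ref{lem-basic}~b), membership in $\mathcal F$ depends only on $\kappa$. By Proposition~\ref{pro-Fredholm} with $\tau\in C_c^\infty(B)$, alternative $i)$ is generic in $\mathcal F$. The boundary of $\mathcal F$ is nowhere dense.

It remains to show that the closed set $\{m(\kappa,\sigma)\in F_N^\mR\}$ contains no non-empty open set $\cU$ disjoint from $\mathcal F$. For $r<\infty$ this follows from Propositions~\ref{pro-persist} and \ref{pro-gap}.

For $r=\infty$, such a set $\cU$ would contain a set of the form
$$
I_0\times\{\sigma\in C_0^\infty(B);\ \|\sigma-\sigma_0\|_{C^l}<\eta\}
$$
with $l<\infty$ and $\eta$ small. By Lemma~\ref{lem-closed}, the media given by the same set with $\sigma\in C_0^l(B)$ would also lie in $F_N^\mR$. They are not Fredholm, which contradicts the case $r=l$. \proofend

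\section{On the case where the complementing condition fails - Proof of Theorem~\ref{thm4}}\label{sect-complementing}

In this section we use formulation (H), and $\Gamma$, $A_2$, $\Sigma_2$ are smooth and fixed. The previous sections give all of Theorem~\ref{thm4} except the case $r=0$ of $iii)$, which is the object of the next proposition.

\begin{proposition}\label{pro-layer}
A continuous pair $(A_1,\Sigma_1)$ violating \eqref{ADN} is not an interior point of $F_N$ in the space of continuous pairs.
\end{proposition}

\noindent{\bf Proof.} Suppose that it is.

{\it Step 1: normalization.} Let $g_1(x_0,\xi_0)=g_2(x_0,\xi_0)$ with $\xi_0\ne0$. A change of variables $F$ replaces $A_j$ by $DF\,A_j\,DF^T/|\det DF|$ and $\Sigma_j$ by $\Sigma_j/|\det DF|$. It preserves the forms $a$, $b$ and the equality of $g_1$ and $g_2$ at a covector of $\Gamma$. So we may use coordinates $x=(x',x_d)$ in which $x_0=0$, $\xi_0=e_1$, and $\Omega$ is locally a cylinder $\cC=\omega\times(0,\rho)$, with $\omega$ a ball in $\mR^{d-1}$.

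Near $0$, replace $\Sigma_1$ and all entries of $A_1$ except $(A_1)_{11}$ by their values at $0$, and put
$$
(A_1)_{11}=\frac{g_2(x',e_1)+(A_1)_{1d}^2}{(A_1)_{dd}} .
$$
This does not change the values at $0$. We glue the result, by a cut-off with small support, to a smooth approximation of the original pair, and we shrink $\cC$. Thus we may assume that $(A_1,\Sigma_1)$ is smooth, is still an interior point of $F_N$, and satisfies
\begin{equation}\label{normal}
\Sigma_1\mbox{ and }A_1e_d\mbox{ are constant in }\cC,\qquad g_1(x',e_1)=g_2(x',e_1)\mbox{ for }x'\in\omega .
\end{equation}

A bounded measurable function on $\cC$ is an a.e.\ limit of continuous compactly supported ones with the same bound. By Lemma~\ref{lem-closed} there is therefore $\eta>0$ such that $(A_1+H,\Sigma_1+\sigma)\in F_N$ for all measurable symmetric $H$ and real $\sigma$ which vanish outside $\cC$ and are bounded by $\eta$. We fix $\sigma=\eta\mathbf 1_D$, where $D\subset\subset\cC$ is a small ball to be specified in Step 4.

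\medskip
{\it Step 2: oscillating test functions.} Let $\psi\in C_c^\infty(\omega)$ be real. Take a real $\chi\in C_c^\infty(\omega\times[0,\rho))$ equal to $1$ near $\supp\psi\times\{0\}$. With $A_j$ evaluated at $(x',0)$, put
$$
\theta_j(x')=-\frac{i(A_j)_{1d}+\sqrt{g_j(x',e_1)}}{(A_j)_{dd}},\qquad\zeta_j=ie_1+\theta_je_d .
$$
Then $\Re\theta_j<0$, $A_j\zeta_j\cdot\zeta_j=0$, and $A_j\zeta_j\cdot e_d=-\sqrt{g_j(x',e_1)}$. These are the half-space exponents of \cite[Section 5]{NN1} at $\lambda=0$. Set
$$
w_j^n=\chi\,e^{n(ix_1+\theta_j(x')x_d)},\qquad v^n=(\Re w_1^n,\Re w_2^n)\in\cH .
$$
We have $L_jw_j^n=e^{inx_1}f_j^n$ with $|f_j^n|+|\partial_1f_j^n|\le Cne^{-cnx_d}$, because the coefficient of $n^2$ vanishes on $\{x_d=0\}$. Integration by parts in $x_1$ gives
$$
\Big|\int_\Omega u_j\,L_jw_j^n\Big|\le Cn^{-1/2}\|u_j\|_{H^1}\quad\mbox{ for } u_j\in H^1(\Omega).
$$
By \eqref{normal}, on $\{x_d=0\}$,
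$$
(A_1\nabla w_1^n-A_2\nabla w_2^n)\cdot e_d=e^{inx_1}(A_1-A_2)\nabla\chi\cdot e_d,
$$
which is $O(n^{-1/2})$ in $H^{-1/2}$. For the form $a$ of the unperturbed medium, Green's formula now gives
\begin{equation}\label{quasi}
|a(u,v^n)|\le Cn^{-1/2}\|u\|_\cH\quad\mbox{ for all }u\in\cH .
\end{equation}

In the layer $\mathcal L_n=\supp\psi\times(0,1/n)$ we have $\nabla v_1^n=n\Re(\zeta_1w_1^n)+O(1)$ and $|w_1^n|\ge c$. The vectors $\Re\zeta_1$ and $\Im\zeta_1$ are linearly independent. So, for large $n$,
\begin{equation}\label{lower}
|\nabla v_1^n|\ge cn\quad\mbox{ in }\mathcal L_n .
\end{equation}

\medskip
{\it Step 3: prescribing the Cauchy data.} By a {\it constraint} we mean one of the equations
\begin{equation}\label{constraint}
\int_\omega u_1(x',0)\,\partial_l\psi\,dx'=0\quad(l<d)\qquad\mbox{ or }\qquad\langle A_2\nabla u_2\cdot\nu,\psi\rangle=0,
\end{equation}
with real $\psi\in C_c^\infty(\omega)$. The last bracket is $\int_\Omega A_2\nabla u_2\cdot\nabla\tilde\psi+\lambda\Sigma_2u_2\tilde\psi$, where $\tilde\psi$ is a fixed smooth extension of $\psi$. Constraints are preserved under the limits of Lemma~\ref{lem-closed}.

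We claim that, for every finite family of constraints and every $H$ as in Step 1, the pair $(A_1+H,\Sigma_1+\sigma)$ has an $N$-bounded eigenpair satisfying them. This is true for the empty family. Assume that it holds for some family, and add one constraint, with function $\psi$. By Lemma~\ref{lem-closed} it suffices to treat those $H$ which vanish near $\{x_d=0\}$.

Let $H_n$ be symmetric, supported in $\mathcal L_n$, and bounded by $\eta$. For large $n$, $|H+H_n|\le\eta$. The induction hypothesis gives $N$-bounded eigenpairs $(\lambda_n,u^n)$ for $H+H_n$ which satisfy the old constraints. A subsequence converges weakly to such an eigenpair $(\lambda,u)$ for $H$.

Test the equation of $u^n$ with $v^n$. Both $v^n$ and $H\nabla v_1^n$ tend to $0$ in $L^2$. So \eqref{quasi} gives
\begin{equation}\label{key}
\int_{\mathcal L_n}\nabla u_1^n\cdot H_n\nabla v_1^n\to0 .
\end{equation}
We now choose $H_n$. For real vectors $p\ne0$ and $y$, the symmetric matrix
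$$
\mathsf M(p,y)=\frac{y\otimes p+p\otimes y}{|p|^2}-\frac{(y\cdot p)\,p\otimes p}{|p|^4}
$$
maps $p$ to $y$ and has norm at most $3|y|/|p|$. In both choices below, \eqref{lower} gives $|H_n|\le\eta$ for some small $\eps>0$ independent of $n$.

For a constraint of the first kind, take $H_n=\mathsf M(\nabla v_1^n,\ \eps n\psi e_l)$ in $\mathcal L_n$. The integral in \eqref{key} is then
$$
-\eps n\int_{\mathcal L_n}u_1^n\,\partial_l\psi=-\eps\int_\omega u_1^n(x',0)\,\partial_l\psi\,dx'+O(n^{-1/2}).
$$
So $u$ satisfies the new constraint.

For a constraint of the second kind, put $\phi_n=\eps\psi(x')(1-nx_d)_+$ and take $H_n=\mathsf M(\nabla v_1^n-\nabla\phi_n,\ A_1\nabla\phi_n)$ in $\mathcal L_n$. Then
$$
H_n\nabla v_1^n=(A_1+H_n)\nabla\phi_n .
$$
Test the equation of $u^n$ with $(\phi_n,\eps\tilde\psi)\in\cH$. By \eqref{key}, and since $\phi_n\to0$ in $L^2$,
$$
\eps\langle A_2\nabla u_2^n\cdot\nu,\psi\rangle=\int_{\mathcal L_n}\nabla u_1^n\cdot(A_1+H_n)\nabla\phi_n+\lambda_n(\Sigma_1+\sigma)u_1^n\phi_n\to0 .
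$$
This proves the claim.

\medskip
{\it Step 4: conclusion.} Take $H=0$. The $N$-bounded eigenpairs form a weakly compact set, so one of them satisfies all constraints \eqref{constraint}. On $\omega\times\{0\}$, its component $u_1$ equals a constant $c_0$ and has zero conormal derivative.

By \eqref{normal}, the function
$$
w=\cosh\Big(x_d\sqrt{\lambda\Sigma_1/(A_1)_{dd}}\Big)
$$
solves $L_1w=\lambda\Sigma_1w$ in $\cC$, with Cauchy data $(1,0)$. By unique continuation, $y=u_1-c_0w$ vanishes in $\cC\setminus\bar D$. Hence $y\in H_0^1(D)$ and
\begin{equation}\label{eq-y}
L_1y=\lambda(\Sigma_1+\sigma)y+\lambda c_0\sigma w\quad\mbox{ in }\cC .
\end{equation}

We choose $D$ so close to $\{x_d=0\}$ that $|w-1|\le1/2$ in $D$ for all $|\lambda|\le N$. Let $s$ be its radius. For small $s$, Poincar\'e's inequality and \eqref{eq-y} give $\|y\|_{L^2}\le Cs^2|c_0||D|^{1/2}$, with $C$ independent of $D$ and of the eigenpair. Integrating \eqref{eq-y} over $\cC$ and dividing by $\lambda$, we find
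$$
\tfrac12\eta|c_0||D|\le\Big|\int_D(\Sigma_1+\eta)y\Big|\le Cs^2|c_0||D| .
$$
If $s$ was chosen small enough, then $c_0=0$ and $y=0$. So $u_1=0$ in $\cC$, and $u=0$ by Lemma~\ref{lem-basic}~c). This contradicts the normalization of $u$. \proofend

\medskip
\noindent{\bf Proof of Theorem~\ref{thm4}.} Let $\cG$ be the open set of $C^r$ pairs satisfying \eqref{ADN}. Its boundary is nowhere dense. As in the proof of Theorem~\ref{thm2}, Lemma~\ref{lem-elliptic} and Proposition~\ref{pro-Fredholm} give $i)$.

Let $(A_1,\Sigma_1)\notin\overline{\cG}$ be smooth. For $(\kappa,\sigma)\in\cO_\infty$ near $(1,0)$, the medium $m(\kappa,\sigma)$ is not Fredholm, by Lemma~\ref{lem-elliptic}. By Theorem~\ref{thm3}, there are such parameters arbitrarily close to $(1,0)$ for which it has no real eigenvalue. So the closed sets $F_N^\mR$ are nowhere dense outside $\overline{\cG}$. This gives $ii)$.

For $r=0$, assertion $iii)$ follows from Proposition~\ref{pro-layer}.

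If $d=2$, then $g_j=|\xi|^2\det A_j$. If $A_1=\alpha A_2$, then $g_1=\alpha^2g_2$. In both cases $g_1/g_2$ is a function on $\Gamma$. Take a smooth pair outside $\overline{\cG}$. By Sard's theorem, \eqref{transv} holds after multiplying $A_1$ by a suitable constant arbitrarily close to $1$. Theorem~\ref{thm1} then shows that media with empty spectrum are dense outside $\overline{\cG}$. Hence the sets $F_N$ are nowhere dense there, which gives $iii)$.

The perturbations used in this last argument and in the proof of $i)$ preserve the class $A_1=\alpha A_2$. The final assertion follows. \proofend

\end{document}
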